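\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,cite,hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\textup{i}}
\newcommand{\GG}{\mathbf\Gamma}
\newcommand{\ba}{\mathbf a}
\newcommand{\bg}{\mathbf g}
\newcommand{\bk}{\mathbf k}
\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{re}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Spectral problem for complex rational many-body systems]
{Complex hypergeometric functions and \\ the spectral problem for \\ rational many-body systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The eigenvalue problem for the complex rational Ruijsenaars model is solved for any number of particles.
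The wave functions are single-valued bilinear combinations of Harish-Chandra series. Among the couplings
for which the model is formally Hermitian, we find exactly those for which these functions define a unitary
transform. Complex rational van Diejen models with two and four external couplings are also diagonalized.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The quantum systems of Ruijsenaars \cite{R87} and van Diejen \cite{vD} are families of commuting
difference operators attached to the root systems $A_{N-1}$ and $BC_N$. For the hyperbolic Ruijsenaars
system the wave functions are known to be orthogonal and complete \cite{BDKK,BK}.
Sarkissian and Spiridonov \cite{SS} found a rational degeneration of both models which is related to
hypergeometric functions over the complex field. Each particle there has a continuous coordinate $u_j$
and a discrete one $m_j\in\Z+\mu$, where $\mu=0$ or $\frac12$. They established integrability of these
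models and symmetry of the van Diejen Hamiltonian with respect to a bilinear form. They also found
an eigenfunction for $N=1$ and one special eigenvalue.

To describe the models, we write $\ba=(a|a')$ for a pair of complex numbers and put
$\re\ba=\frac12\Re(a+a')$. A number $c$ is identified with the pair $(c|c)$. Let
$$
\lambda_j=(z_j|z_j'),\qquad z_j=\frac{\ii u_j-m_j}{2},\qquad z_j'=\frac{\ii u_j+m_j}{2},\qquad j=1,\ldots,N.
$$
The operator $T_j$ replaces $(u_j,m_j)$ by $(u_j-\ii,m_j-1)$, so it raises $z_j$ by one and preserves $z_j'$.
The Ruijsenaars Hamiltonian is
\begin{equation}\label{HA}
H=\sum_{j=1}^NB_j(z)T_j,\qquad B_j(z)=\prod_{k\neq j}\frac{z_j-z_k+g}{z_j-z_k}.
\end{equation}
It depends only on the differences of the $m_j$, and we take $\mu=0$ for it.
The van Diejen Hamiltonian with $n$ external couplings is
\begin{equation}\label{HBC}
\begin{gathered}
H^{(n)}=\sum_{j=1}^N\Big(B_j(z)(T_j-1)+B_j(-z)(T_j^{-1}-1)\Big),\\
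B_j(z)=\frac{\prod_{l=1}^n(z_j+\beta_l)}{2z_j(2z_j+1)}
\prod_{k\neq j}\frac{(z_j+z_k+g)(z_j-z_k+g)}{(z_j+z_k)(z_j-z_k)}.
\end{gathered}
\end{equation}
In \cite{SS} one has $n=8$ and a balancing condition. The operators with $n=2,4,6$ and free parameters arise
when the other $\beta_l$ go to infinity. The couplings are pairs $\bg,\bb_l$ with $g-g'\in\Z$ and
$\beta_l-\beta_l'\in\Z+\mu$. Each Hamiltonian commutes with its primed partner, which is built in the same
way from $z'$, the primed couplings and the shifts of $z'$.

The spectral theory of these operators has been developed in rank one. Molchanov and Neretin \cite{MN}
diagonalized $H^{(2)}$ for $N=1$ and real $\beta_l=\beta_l'$. Belousov, Sarkissian and Spiridonov \cite{BSS}
constructed the wave functions and Baxter operators of \eqref{HA} for $N=2$ (see that paper also for related
work on spin chains). They singled out two regimes in which $H'$ is formally adjoint to $H$, namely
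$g=g'>0$ and $\re\bg=\frac12$. For higher rank, Neretin \cite{N} asked whether the Heckman--Opdam functions
and the Harish-Chandra transform have analogues over the complex field.

Here we treat all $N$. We call \eqref{HA} the case $A$, and $H=H^{(2)}$ the case $BC$.
In both cases we construct joint eigenfunctions of all integrals of motion (Theorem \ref{t1}) and prove an
inversion formula for complex couplings (Theorem \ref{t2}). We then show that the resulting transform is
unitary and turns the integrals of motion into commuting normal operators with simple spectrum
(Theorem \ref{t3}). This answers Neretin's question for the root systems $A_{N-1}$ and $BC_N$.
For the Ruijsenaars model the range of couplings is found exactly. The transform is unitary in the whole regime
$\re\bg=\frac12$, while for real $g=g'$ it is unitary if and only if $0\le g\le1$ or $g\in\Z+\frac12$
(Theorem \ref{t4}). Finally, we diagonalize $H^{(4)}$ (Theorem \ref{t5}).
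We do not solve the spectral problem for $H^{(6)}$ and $H^{(8)}$.

\section{Heckman--Opdam hypergeometric equations}

This section collects the known results that we use. Let $\la\cdot,\cdot\ra$ be the standard bilinear form
on $\CC^N$ and $e_j$ the standard basis. In the case $A$ put $W=S_N$ and $R_+=R_+^0=\{e_j-e_k:j<k\}$.
In the case $BC$ let $W$ be the group of signed permutations, $R_+^0=\{e_j\pm e_k:j<k\}$,
$R_+=R_+^0\cup\{2e_j\}$, and
$$
\bg_0=\bb_1+\bb_2-\tfrac12,\qquad \bg_1=\bb_1-\bb_2+\tfrac12.
$$
Note that $g_i-g_i'\in\Z$. Below, all one-particle factors and terms are to be omitted in the case $A$.
The Calogero--Sutherland operator in the variables $q\in\CC^N$ is $L=\sum_j\partial_{q_j}^2-V$, where
$$
V=\sum_{\alpha\in R_+^0}\frac{g(g-1)}{2\sinh^2\frac{\la\alpha,q\ra}2}
+\sum_{j}\Big(\frac{g_0(g_0-1)}{4\sinh^2\frac{q_j}2}-\frac{g_1(g_1-1)}{4\cosh^2\frac{q_j}2}\Big).
$$
The hyperplanes on which these denominators vanish are called walls. Put
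\begin{gather*}
\Delta(q)=\prod_{\alpha\in R_+^0}\big(2\sinh\tfrac{\la\alpha,q\ra}2\big)^g
\prod_j\big(2\sinh\tfrac{q_j}2\big)^{g_0}\big(2\cosh\tfrac{q_j}2\big)^{g_1},\\
c(z)=\prod_{\alpha\in R_+^0}\frac{\Gamma(\la\alpha,z\ra)}{\Gamma(\la\alpha,z\ra+g)}
\prod_j\frac{4^{-z_j}\Gamma(2z_j)}{\Gamma(z_j+\beta_1)\Gamma(z_j+\beta_2)}.
\end{gather*}
Let $y_j=e^{q_j}$ in the case $A$ and $y_j=\sinh^2(q_j/2)$ in the case $BC$, and let $p_1,\ldots,p_N$ be
the elementary symmetric polynomials of the $y_j$. The Harish-Chandra series
$$
\Phi(z;q)=\sum_{\nu\in Q_+}\Phi_\nu(z)e^{\la z-\nu,q\ra},\qquad \Phi_0=1,
$$
is defined by the equation $L\Phi=\la z,z\ra\Phi$. Here $Q_+$ is the semigroup generated by the vectors
$e_j-e_{j+1}$ and, in the case $BC$, by $e_N$. The series depends on each $k\in\{g,g_0,g_1\}$ only through $k(k-1)$.
We write $\tilde\Phi(z)=c(z)\Phi(z;q)$.

\smallskip
(i) The series converges in the chamber $\mathcal C=\{q:\Re\la\alpha,q\ra>0,\ \alpha\in R_+\}$. It is entire in
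the couplings and meromorphic in $z$, with at most simple poles at $\la\alpha,z\ra\in\Z_{>0}$, $\alpha\in R_+$.
The sum $F=\sum_{w\in W}\tilde\Phi(wz)$ is entire in $z$ \cite[Part I, Ch.~4]{HS}.

\smallskip
(ii) One has $H_rF=p_rF$ for $r=1,\ldots,N$. Here $H_1=H,H_2,\ldots,H_N$ are the standard integrals of motion,
with $T_j$ acting as $z_j\to z_j+1$ \cite{Che,Cha}, \cite[Theorems 1, 2]{vDE}.
They are $W$-invariant difference operators with rational coefficients. In the case $A$ one has $H_N=T_1\cdots T_N$.

\smallskip
(iii) For generic $z$ the functions $\Phi(wz;q)/\Delta$ span a local system on the complement of the walls
modulo $W\ltimes2\pi\ii\Z^N$. The fundamental group of this space is generated by the paths
$q\to q+2\pi\ii e_j$ in $\mathcal C$ and by half-turns around the walls $\la\alpha,q\ra=0$ of the simple roots
$\alpha\in R_+$. Put
$$
S_\alpha(z)=\sin\pi(g+\la\alpha,z\ra)\quad(\alpha\in R_+^0),\qquad
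S_{2e_j}(z)=\tfrac1\pi\sin\pi(\beta_1+z_j)\sin\pi(\beta_2+z_j),
$$
and for a simple root $\alpha$ with reflection $s_\alpha$ let
$$
f_+=\tilde\Phi(z)+\tilde\Phi(s_\alpha z),\qquad
f_-=S_\alpha(-z)\tilde\Phi(z)+S_\alpha(z)\tilde\Phi(s_\alpha z).
$$
The positive half-turn fixes $f_+/\Delta$ and multiplies $f_-/\Delta$ by $-e^{-2\pi\ii k}$, where $k=g$ for
$\alpha\in R_+^0$ and $k=g_0$ for $\alpha=2e_N$ \cite{HO}, \cite[Part I, Ch.~4]{HS}.
Up to a constant factor, $f_-$ is $f_+$ with $k$ replaced by $1-k$.

\smallskip
(iv) Consider the Knizhnik--Zamolodchikov (KZ) system for a vector $Y=(Y_w)_{w\in W}$,
\begin{equation}\label{KZ}
\partial_\xi Y_w=\la wz,\xi\ra Y_w+\frac12\sum_\alpha k_\alpha\la\alpha,\xi\ra
\Big(\coth\frac{\la\alpha,q\ra}2-\operatorname{sgn}(w^{-1}\alpha)\Big)Y_{s_\alpha w}.
\end{equation}
The sum runs over $R_+^0$ with $k_\alpha=g$. In the case $BC$ it also runs over the vectors $e_j$ and $2e_j$,
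with $k_\alpha=g_0-g_1$ and $k_\alpha=g_1$ respectively. This system is integrable, and it is equivariant under
$W$ acting on the indices by left multiplication. For generic $z$ the map $Y\mapsto\sum_wY_w$ is an isomorphism
of its solution space onto the span of the $\Phi(wz;q)$ \cite{M,Che2}, \cite[Sect.~3]{O}.

\section{Wave functions over the complex field}

For $a-a'\in\Z$ the complex gamma function is $\GG(\ba)=\Gamma(a')/\Gamma(1-a)$. It has simple poles at
$\ba\in\Z_{\le0}^2$ and simple zeros at $\ba\in\Z_{>0}^2$. A strip in which $\re\ba$ is bounded contains finitely
many of them, and away from them $\GG^{\pm1}$ grows polynomially. With $\ba^\dagger=(\bar a'|\bar a)$ one has
\begin{equation}\label{gam}
\begin{gathered}
\GG(a+1|a')=-a\,\GG(\ba),\qquad \GG(a|a'+1)=a'\,\GG(\ba),\\
\GG(\ba)\GG(1-\ba)=(-1)^{a-a'},\qquad \overline{\GG(\ba)}=(-1)^{a-a'}\GG(\ba^\dagger).
\end{gathered}
\end{equation}
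Analyticity in $\lambda$ or in the couplings is always meant for fixed $m$, $g-g'$ and $\beta_l-\beta_l'$.
A prime on $L,\Phi,\Delta,\ldots$ indicates the use of $z'$, $\bar q$ and the primed couplings. We define
\begin{gather}\label{Psi}
\Psi(\lambda;q)=\sum_{w\in W}C(w\lambda)\,\Phi(wz;q)\,\Phi'(wz';\bar q),\\ \nonumber
C(\lambda)=\prod_{\alpha\in R_+^0}\frac{\GG(\la\alpha,\lambda\ra)}{\GG(\la\alpha,\lambda\ra+\bg)}
\prod_j\frac{4^{-z_j-z_j'}\,\GG(2\lambda_j)}{\GG(\lambda_j+\bb_1)\GG(\lambda_j+\bb_2)}.
\end{gather}
Such a pairing of holomorphic and antiholomorphic blocks is familiar from conformal field theory \cite{DF}.
In rank one it gives the complex Gauss function \cite{MN}. Denote by $\mathcal P$ the following list of affine
functions of $\lambda$: $\bg\pm\la\alpha,\lambda\ra$ for $\alpha\in R_+^0$, and $\bb_l\pm\lambda_j$ for $l=1,2$.

\begin{theorem}\label{t1}
The function $\Psi$ extends to a single-valued real-analytic function of $q$ on the complement of the walls
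in $\CC^N$. The group $W\ltimes2\pi\ii\Z^N$ multiplies it by signs independent of $\lambda$.
It is $W$-invariant in $\lambda$ and jointly meromorphic in $\lambda$ and the couplings, with at most simple poles
on the divisors $\ba(\lambda)\in\Z_{>0}^2$, $\ba\in\mathcal P$, and no others. Moreover,
\begin{equation}\label{bisp}
H_r\Psi=p_r\Psi,\quad H_r'\Psi=\bar p_r\Psi,\qquad L\Psi=\la z,z\ra\Psi,\quad L'\Psi=\la z',z'\ra\Psi.
\end{equation}
\end{theorem}

\begin{proof}
We may take the couplings generic. Euler's reflection formula gives
$$
\Psi=\sum_w\theta(wz)\tilde\Phi(wz)\tilde\Phi'(wz'),\qquad
\theta(z)=\prod_{\alpha\in R_+}\frac{\sin\pi\la\alpha,z\ra}{S_\alpha(z)},
$$
and $\theta$ is $\Z^N$-periodic. For generic $z$ the exponents $wz$ are distinct modulo $\Z^N$, so each term of $F$
satisfies (ii) separately. This proves \eqref{bisp}.

Let $\alpha$ be simple and $S_\pm=S_\alpha(\pm z)$. The integrality conditions give $S_\alpha'(\pm z')=\epsilon S_\pm$
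with one sign $\epsilon$. Therefore
$$
S_+S_-f_+f_+'-\epsilon f_-f_-'=(S_+-S_-)\big(S_-\tilde\Phi(z)\tilde\Phi'(z')
-S_+\tilde\Phi(s_\alpha z)\tilde\Phi'(s_\alpha z')\big).
$$
Since $\theta(s_\alpha z)/\theta(z)=-S_+/S_-$, this is proportional to the sum of the terms $w=1$ and $w=s_\alpha$ of $\Psi$.
The same holds for every pair $w,s_\alpha w$. By (iii) and $k-k'\in\Z$, the function $\Psi/\Delta\Delta'$ is
invariant under the half-turns. The path $q\to q+2\pi\ii e_j$ preserves it in the case $BC$ and multiplies it by
$(-1)^{(N-1)(g-g')}$ in the case $A$. Hence its monodromy factors through $W\ltimes2\pi\ii\Z^N$.
The product $\Delta\Delta'$ is single-valued off the walls and changes only by signs under this group.
The statements about $q$ follow.

It remains to exclude poles at $\varepsilon:=\la\alpha,z\ra-n=0$, where $\alpha\in R_+$ and $n\in\Z$.
On this hyperplane $\la\alpha,z'\ra$ is an integer too. At its generic point only $w=1$ and $w=s_\alpha$ give
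exponents in $z+\Z^N$. So by (i) the functions $\tilde\Phi(z)$ and $\tilde\Phi(s_\alpha z)$ have at most simple
poles with opposite residues, and the same is true for $\tilde\Phi'$. Thus the products
$\tilde\Phi(z)\tilde\Phi'(z')$ and $\tilde\Phi(s_\alpha z)\tilde\Phi'(s_\alpha z')$ have the same coefficient of
$\varepsilon^{-2}$. On the other hand $\theta(z)=O(\varepsilon)$, and periodicity gives
$$
\theta(s_\alpha z)=\theta\big(z-2\varepsilon\alpha/\la\alpha,\alpha\ra\big)=-\theta(z)+O(\varepsilon^2).
$$
The sum of the two terms is therefore regular. The other terms pair up in the same way.
\end{proof}

Let $\Lambda=\{(u,m):u\in\R^N,\ m\in(\Z+\mu)^N\}$ and $\int_\Lambda d\lambda=\sum_m\int du$.
A tube is a set $|\Im u|\le\mathrm{const}$, with $m$ arbitrary. Let $X=\mathcal C/2\pi\ii\Z^N$, with the Lebesgue
measure $d^2q$. Elements of $C_c^\infty(X)$ and $L^2(X)$ are understood to satisfy
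$f(q+2\pi\ii e_j)=(-1)^{2\mu}f(q)$, as $\Psi$ does. We put
$$
(\mathcal Ff)(\lambda)=\hat f(\lambda)=\frac1{(2\pi)^N}\int_Xf(q)\Psi(\lambda;q)\,d^2q,\qquad f\in C_c^\infty(X).
$$
The leading exponents of $\Psi$ are $(w\lambda,q)$, where
$$
(\lambda,q):=\la z,q\ra+\la z',\bar q\ra=\ii\la u,\Re q\ra-\ii\la m,\Im q\ra.
$$
For a real vector $\eta$ in the closure of $\mathcal C$, let $\Psi^\eta$ be the sum \eqref{Psi} in which both
series are restricted to the terms with $\la\nu,\eta\ra=0$. For a given tube we put
$\Pi(z)=\prod_{\ba\in\mathcal P}\prod_{i=1}^{n}(a(z)-i)$, with $n$ so large that $\Pi\Psi$ is holomorphic
in a wider tube.

\begin{lemma}\label{l1}
Let $f\in C_c^\infty(X)$. Then $\Pi\hat f$ decreases in the tube faster than any power of $|\lambda|$.
If $\Psi$ and $\Psi^\eta$ are holomorphic in some tube around $\Lambda$, then there is $c>0$ such that for all $M$
$$
\int_Xf(q-t\eta)(\Psi-\Psi^\eta)\,d^2q=O\big(e^{-ct}(1+|\lambda|)^{-M}\big),\qquad \lambda\in\Lambda,\quad t\ge0.
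$$
\end{lemma}

\begin{proof}
Since $\Re z$ is unbounded on $\Lambda$, we need bounds for the series in all directions of $z$.
In $\mathcal C$ the matrix of \eqref{KZ} is $\sum_{\nu\in Q_+}A_\nu(\xi)e^{-\la\nu,q\ra}$. The matrix $A_0(\xi)$ is
triangular with diagonal entries $\la vz,\xi\ra$, $v\in W$. All other entries of all $A_\nu(\xi)$ are independent
of $z$ and uniformly bounded for $|\xi|=1$. The solution $Y^{(w)}=\sum_\nu Y^\nu e^{\la wz-\nu,q\ra}$
corresponding to $\Phi(wz;q)$ satisfies
$$
\big(\la wz-\nu,\xi\ra-A_0(\xi)\big)Y^\nu=\sum_{\tilde\nu\neq0}A_{\tilde\nu}(\xi)Y^{\nu-\tilde\nu}.
$$
Here $Y^0$ is an eigenvector whose components sum to one. Back substitution shows that it is a rational function
of $z$ and the couplings, homogeneous of degree zero. The leading term in $z$ of its denominator does not depend
on the couplings.

For $\nu\neq0$ put $\delta_\nu=\min_v|wz-vz-\nu|$. Choose a unit vector $\xi$, depending on $\nu$, with
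$|\la wz-vz-\nu,\xi\ra|\ge c_0\delta_\nu$ for all $v$, where $c_0>0$ depends only on $N$. For any $\varepsilon>0$ the numbers
$x_\nu=|Y^\nu|e^{-\varepsilon\operatorname{ht}\nu}$ then satisfy
$$
x_\nu\le K_\varepsilon\big(\delta_\nu^{-1}+\delta_\nu^{-|W|}\big)\max_{\tilde\nu<\nu}x_{\tilde\nu}.
$$
The factor in front of the maximum exceeds one only for $\nu$ in $|W|$ balls of fixed radius. The number of such
$\nu$ is bounded independently of $z$. Hence $|Y^\nu|\le K_{\varepsilon,\delta}|Y^0|e^{\varepsilon\operatorname{ht}\nu}$
whenever all $\delta_\nu\ge\delta$.

Call $\lambda$ \emph{good} if, for all $w$ and for both $z$ and $z'$, the following quantities are at least $\delta$:
the numbers $\delta_\nu$, the moduli of $\Pi$ and of the denominator of $Y^0$, and the distance to the poles of $C(w\lambda)$.
At good points of the tube each term of \eqref{Psi} is $e^{(w\lambda,q)}$ times a function whose $q$-derivatives are all
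$O((1+|\lambda|)^{n_0})$ on compact subsets of $\mathcal C$, with one fixed $n_0$. Integration by parts gives the first
claim at good points. It also gives the second, with an extra factor $e^{Kt|\Im u|}$.

Fix a generic vector $u^0$ and a small $r>0$. The points $u+\zeta u^0$, $|\zeta|\le r$, which are not good lie in a
bounded number of discs in $\zeta$. Their radii tend to zero with $\delta$, uniformly in $\lambda$. So for small $\delta$
every $\lambda$ is the centre of a circle of radius at most $r$ consisting of good points. The maximum principle
completes the proof, if $r$ is so small that the extra factor is absorbed by $e^{-ct}$.
\end{proof}

These bounds are locally uniform in the couplings. The same circles allow one to drop the factor $\Pi$ from an
estimate wherever the estimated function is holomorphic in a neighbourhood of fixed size.

\section{Completeness relation}

Assume now that
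\begin{equation}\label{strip}
0<\re\bg<1,\qquad 0<\re\bb_l<1,\quad l=1,2.
\end{equation}
By \eqref{gam},
\begin{equation}\label{rho}
\rho(\lambda):=\frac1{C(\lambda)C(-\lambda)}=\prod_{\alpha\in R_+}(-1)^{\la\alpha,m\ra+1}\la\alpha,z\ra\la\alpha,z'\ra
\prod_{\ba\in\mathcal P}\GG(\ba(\lambda)).
\end{equation}
This is an even $W$-invariant weight of the type introduced in \cite{SS}.

\begin{theorem}\label{t2}
Under the conditions \eqref{strip}, for all $f_1,f_2\in C_c^\infty(X)$,
\begin{equation}\label{inv}
\frac1{|W|}\int_\Lambda\hat f_1(\lambda)\hat f_2(-\lambda)\rho(\lambda)\,d\lambda=\int_Xf_1f_2\,d^2q.
\end{equation}
\end{theorem}

The idea of deriving an inversion formula from the difference equations is taken from \cite{Che} and \cite{MN}.

\begin{proof}
Denote the left-hand side by $\mathcal B(f_1,f_2)$. By Lemma \ref{l1} and its proof, it is a continuous symmetric
bilinear form. First we show that
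\begin{equation}\label{sym}
\mathcal B(p_1f_1,f_2)=\mathcal B(f_1,p_1f_2).
\end{equation}
We have $\widehat{p_1f}=H\hat f$. By $W$-invariance it suffices to consider the term of $H$ containing $T_1$.
Put $\mathbf e=(e_1|0)$ and
$$
G(\lambda)=\rho(\lambda)B_1(z)\hat f_1(\lambda+\mathbf e)\hat f_2(-\lambda).
$$
Relations \eqref{gam} give $\rho(\lambda+\mathbf e)B_1(-z-e_1)=\rho(\lambda)B_1(z)$. So the substitution
$\lambda\to-\lambda-\mathbf e$ interchanges $f_1$ and $f_2$ in $G$. It also interchanges the two sides of the strip
$-\frac12\le\re\lambda_1\le0$, where $\re\lambda_j=0$ for $j>1$.

Let us locate the poles of $G$ in this strip. The numerator of $B_1$ is the product of $a(z)$ over those
$\ba\in\mathcal P$ which contain $+\lambda_1$. Each of them contributes to $\rho B_1$ the factor
$$
-\GG(\ba(\lambda+\mathbf e))\,\GG(\ba(-\lambda)).
$$
Both arguments have positive $\re$, so this factor has no poles. Its zeros cancel the poles of
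$\hat f_1(\lambda+\mathbf e)$ at $\ba(\lambda+\mathbf e)\in\Z_{>0}^2$ and those of $\hat f_2(-\lambda)$ at
$\ba(-\lambda)\in\Z_{>0}^2$. The other poles of these two functions involving $\lambda_1$ lie at
\begin{equation}\label{bad}
\ba(\lambda)\in\Z_{>0}^2\qquad\text{or}\qquad\ba(-\lambda-\mathbf e)\in\Z_{>0}^2.
\end{equation}
They are absent, because both expressions have $\re<1$. Members of $\mathcal P$ not containing $\lambda_1$ have
$0<\re\ba<1$ and give no poles. The denominators $\la\alpha,z\ra$ of $B_1$ cancel against \eqref{rho}.
In the case $A$ we can thus move the contour across the strip, and \eqref{sym} follows.

In the case $BC$ there is also the denominator $2z_1+1$. For $\mu=\frac12$ it vanishes in the strip only at
$\lambda_1=(-\frac12|0)$, where it cancels against the factor $z_1'$ of $\rho$. For $\mu=0$ it vanishes only on the boundary,
at $\lambda_1=(-\frac12|\pm\frac12)$. At a generic point of the hyperplane $\lambda_1=(-\frac12|\frac12)$, and for generic
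couplings, the function $H\hat f_1=\widehat{p_1f_1}$ and all its terms not containing $B_1(z)$ are regular. Hence
$\hat f_1(\lambda+\mathbf e)=\hat f_1(\lambda)$ there. The full integrand
$G-\rho B_1\hat f_1(\lambda)\hat f_2(-\lambda)$ is therefore holomorphic near $\Lambda$. We move its contour to
$\re\lambda_1=-\frac14$. There the integral of $G$ is symmetric in $f_1,f_2$. So is the second summand, since the
$\hat f_l$ are even. This proves \eqref{sym}. The same argument works for $\bar p_1$.

The differential operators $D$ with $\mathcal B(Df_1,f_2)=\mathcal B(f_1,D^tf_2)$, where $D^t$ is the transpose,
form an algebra. It contains $p_1,\bar p_1$ and, by \eqref{bisp}, $L,L'$. For holomorphic functions $a,b$ one has
$[[L,a],b]=2\la\nabla a,\nabla b\ra$. For $s_n=\sum_jy_j^n$ the function $\la\nabla s_1,\nabla s_n\ra$ equals $ns_{n+1}$ in the
case $A$ and $n(s_{n+1}+s_n)$ in the case $BC$. So the algebra contains all $p_r$ and $\bar p_r$.

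The map $(p_1,\ldots,p_N)$ is a holomorphic embedding of $X$ into $\CC^N$. The Schwartz kernel of $\mathcal B$ is annihilated
by the functions $p_r(q)-p_r(\tilde q)$ and their conjugates. Consequently $\mathcal B(f_1,f_2)=\varkappa(f_1f_2)$ for some
distribution $\varkappa$ on $X$. Taking $D=[L,p_r]=-D^t$, we get $\la\nabla p_r,\nabla\varkappa\ra=0$ for all $r$. The
antiholomorphic derivatives of $\varkappa$ vanish in the same way, so $\varkappa$ is a constant.

To find it, replace $f_l(q)$ by $f_l(q-t\eta)$ with real $\eta\in\mathcal C$ and let $t\to\infty$. The function
$\Psi^\eta=\sum_wC(w\lambda)e^{(w\lambda,q)}$ is holomorphic in a tube around $\Lambda$, since $W$-invariance removes the simple
poles at $\la\alpha,\lambda\ra=0$. By Lemma \ref{l1} we may replace $\Psi$ by $\Psi^\eta$. We obtain
$$
\frac1{|W|}\sum_{w,v}\int_\Lambda\frac{C(w\lambda)}{C(v\lambda)}\,e^{\ii t\la wu-vu,\eta\ra}
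\tilde f_1(w\lambda)\tilde f_2(-v\lambda)\,d\lambda,
$$
where $\tilde f=(2\pi)^{-N}\int fe^{(\lambda,q)}d^2q$ is the ordinary Fourier transform. The ratios $C(w\lambda)/C(v\lambda)$
are polynomially bounded on $\Lambda$. The terms with $w\ne v$ tend to zero by the Riemann--Lebesgue lemma, and the
rest equals $\int f_1f_2\,d^2q$. Thus $\varkappa=1$.
\end{proof}

\section{Wave functions near the walls}

To prove orthogonality we have to integrate by parts across the walls. This requires control of $\Psi$ where several
particles collide. Let $d(q)$ be the distance to the walls. Under \eqref{strip} we have $-\frac12<\re\bg_i<\frac32$.
So we can fix $0\le\kappa<1$ with
$$
-\tfrac\kappa2<\re\bg_i<1+\tfrac\kappa2,\qquad i=0,1.
$$
Put $\omega(q)=\prod_j|\sinh q_j|^{-\kappa}$. In the case $A$ we take $\kappa=0$. In this section $\nabla$ includes the derivatives in
both $q$ and $\bar q$.

\begin{lemma}\label{l2}
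Assume \eqref{strip}. There are $\sigma>0$ and $K$ such that for $q$ in a given bounded set and $\lambda$ in a given tube
$$
|\Pi(z)|\big(|\Psi|+d\,|\nabla\Psi|\big)\le Ke^{K|\lambda|}d^{\,\sigma}\omega.
$$
The bound is locally uniform in the couplings.
\end{lemma}

\begin{proof}
We work near a point $q^0$ and put $\xi=q-q^0$. The stabilizer $W_0\subset W$ of $q^0$ modulo $2\pi\ii\Z^N$ is a product of
symmetric groups and at most two groups of signed permutations. The system \eqref{KZ} has the form $dY=\Omega Y$ with
$$
\Omega=\Omega_0+(\text{holomorphic}),\qquad \Omega_0=\sum k\,s_\alpha\,d\log\la\alpha,\xi\ra.
$$
The sum runs over the walls through $q^0$, and $k\in\{g,g_0,g_1\}$ is the coupling of the wall. The element $Z=\sum ks_\alpha$ is
central in $\CC[W_0]$. It acts on an irreducible representation $\tau$ by a linear form $\ell_\tau$ in $g,g_0,g_1$ with integer
coefficients.

We may assume that $\lambda$ is good. We may also assume that the couplings are nonresonant, which means that for all
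stabilizers the values of distinct forms $\ell_\tau$ do not differ by integers. Indeed, on a generic complex line the resonant
couplings are discrete. So the general case follows from the maximum principle for $\Pi\Psi$ and $\Pi\nabla\Psi$.

We first remove the holomorphic part of $\Omega$. This is the standard reduction of the trigonometric KZ system to the rational one,
and we need it with bounds. Let $\mathcal E=\sum\xi_j\partial_{\xi_j}$, and write $\iota_{\mathcal E}\Omega=Z+\sum_{j\ge1}Z_j$ with
$Z_j$ homogeneous of degree $j$. Define $P=\sum P_n$ by
$$
P_0=1,\qquad (n-\operatorname{ad}Z)P_n=\sum_{j\ge1}Z_jP_{n-j}.
$$
By nonresonance $\|(n-\operatorname{ad}Z)^{-1}\|\le K/n$. On a small fixed ball $\|Z_j\|\le K(1+|\lambda|)2^{-j}$.
Comparison with the corresponding scalar recursion gives $\|P\|\le Ke^{K|\lambda|}$ on this ball. The recursion for
$P^{-1}$ gives the same bound.

By uniqueness $P(w\xi)=wP(\xi)w^{-1}$ for $w\in W_0$. In particular $P$ commutes with $s_\alpha$ on the corresponding wall.
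Therefore $\Theta=P^{-1}\Omega P-P^{-1}dP-\Omega_0$ is holomorphic, and $\iota_{\mathcal E}\Theta=0$ by construction. Flatness gives
$\operatorname{Lie}_{\mathcal E}\Theta=[Z,\Theta]$. The eigenvalues of $\operatorname{Lie}_{\mathcal E}$ on holomorphic one-forms are positive
integers, so $\Theta=0$.

By (iv) and Theorem \ref{t1}, the tensor $\sum_wC(w\lambda)Y^{(w)}\otimes Y'^{(w)}$ is single-valued. At any fixed point off the walls it is
$O(e^{K|\lambda|})$, by the proof of Lemma \ref{l1} and Gronwall's inequality. Write it as $(P\otimes P')\mathbb Y$. Then
$\mathbb Y$ is a single-valued solution of $d\mathbb Y=(\Omega_0\otimes1+1\otimes\Omega_0')\mathbb Y$, and
\begin{equation}\label{local}
\Psi=\big(a(\xi)\otimes a'(\bar\xi)\big)\mathbb Y(\xi).
\end{equation}
Here $a$ and $a'$ are the sums of the rows of $P$ and $P'$. They are $W_0$-equivariant covectors, holomorphic in their arguments.

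We claim that every function $f$ of the form \eqref{local} satisfies, on a smaller ball,
$$
|f|+d|\nabla f|\le K\|a\|\,\|a'\|\,\|\mathbb Y\|\,d^{\,\sigma}\omega.
$$
Here $\|\mathbb Y\|$ is the norm at a base point, and $d,\omega$ are replaced by their homogeneous local models.
This claim implies the lemma. We prove it by induction on $|W_0|$, the trivial group being obvious.

Let $\xi_\perp$ be the component of $\xi$ orthogonal to the fixed space of $W_0$. The tensor $\mathbb Y$ depends only on $\xi_\perp$.
By Chevalley's theorem, $a$ is a finite combination of fixed homogeneous equivariant polynomials in $\xi_\perp$. Its coefficients
are invariant holomorphic functions bounded by $K\|a\|$. So we may assume that $a$ and $a'$ are such polynomials, with values in
isotypic components $\tau$ and $\tau'$. Their degrees are at least $b_\tau$ and $b_{\tau'}$, where $b_\tau$ is the lowest degree in which
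$\tau$ occurs in the polynomial ring.

On the sphere $|\xi_\perp|=1$ all stabilizers are proper subgroups of $W_0$. Applying the above reduction to $\Omega_0$ at each point
of the sphere, we get the estimate there from the induction hypothesis and compactness. Next,
$\mathbb Y(t\xi)=(t^Z\otimes\bar t^{\,Z'})\mathbb Y(\xi)$ for $t\in\CC^\times$. Single-valuedness and nonresonance show that $f=0$ unless
the forms $\ell_\tau$ and $\ell_{\tau'}$ coincide. In that case $f$ is homogeneous, and the real part of its degree is at least
$h(\tau)+h(\tau')$, where
$$
h(\tau)=\ell_\tau(\re\bg,\re\bg_0,\re\bg_1)+b_\tau.
$$
This quantity is additive over the factors of $W_0$. For a partition $\tau$ of $n\ge2$ put
$\mathsf n(\tau)=\sum_i(i-1)\tau_i$. Then $b_\tau=\mathsf n(\tau)$, and the sum of all transpositions acts by
$\mathsf n(\tau^t)-\mathsf n(\tau)$. Hence
$$
h(\tau)=\re\bg\cdot\mathsf n(\tau^t)+(1-\re\bg)\,\mathsf n(\tau)>0.
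$$
Now consider signed permutations of $n$ letters and a pair of partitions $\tau=(\tau^+,\tau^-)$. One has
$b_\tau=2\mathsf n(\tau^+)+2\mathsf n(\tau^-)+|\tau^-|$ \cite[Ch.~5]{GP}. The sum of the sign changes acts by $|\tau^+|-|\tau^-|$.
The sum of the other reflections acts by twice the sum of the above eigenvalues for $\tau^+$ and $\tau^-$. Hence
$$
h(\tau)=2h(\tau^+)+2h(\tau^-)+\re\bg_i\cdot|\tau^+|+(1-\re\bg_i)|\tau^-|>-\kappa n/2.
$$
So the real part of the degree of $f$ is strictly larger than the degree of $\omega$. For small $\sigma>0$ the estimate therefore
extends from the sphere to the ball.
\end{proof}

\section{Orthogonality and the spectral theorem}

The operator $L'$ is formally adjoint to $L$ under the condition
\begin{equation}\label{U}
\bk^\dagger\in\{\bk,\,1-\bk\}\qquad\text{for each }\bk\in\{\bg,\bg_0,\bg_1\}.
\end{equation}
It means that for each of these couplings either $k=k'\in\R$ or $\re\bk=\frac12$. Then
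$\{\bb_1^\dagger,\bb_2^\dagger\}$ equals $\{\bb_1,\bb_2\}$ or $\{1-\bb_1,1-\bb_2\}$. On $\Lambda$ we have $\lambda^\dagger=-\lambda$.
By \eqref{gam}, the ratio $\GG(\ba+\bk)/\GG(\ba+1-\bk)$ equals $\GG(\bk+\ba)\GG(\bk-\ba)$ up to a sign. Keeping track of these signs,
one finds that $\overline{C(\lambda)}/C(-\lambda)$ is $W$-invariant, and hence so is $|C|$. Since
$\overline{\Phi(z;q)}=\Phi'(\bar z;\bar q)$, we obtain
\begin{equation}\label{conj}
|C(\lambda)|^{-2}\,\overline{\Psi(\lambda;q)}=\rho(\lambda)\Psi(-\lambda;q),\qquad\lambda\in\Lambda.
\end{equation}
Let $\mathcal H$ be the Hilbert space of $W$-invariant functions on $\Lambda$ with the norm
$$
\|\varphi\|^2=\frac1{|W|}\int_\Lambda|\varphi|^2\,|C|^{-2}d\lambda.
$$
For real couplings the weight is $\rho$. If all couplings have $\re\bk=\frac12$, it is $\prod_{\alpha\in R_+}|\la\alpha,z\ra|^2$.
For two Ruijsenaars particles these are the scalar products of \cite{BSS}.

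\begin{theorem}\label{t3}
Assume \eqref{strip} and \eqref{U}. Then $\mathcal F$ extends to a unitary operator from $L^2(X)$ onto $\mathcal H$.
The dense subspace $\mathcal D=\mathcal FC_c^\infty(X)$ is invariant under all $H_r$ and $H_r'$. The closures of the $H_r$ on $\mathcal D$ are
strongly commuting normal operators, and $H_r^*$ is the closure of $H_r'$. The joint spectrum of $H_1,\ldots,H_N$ is $\CC^N$.
It is simple and absolutely continuous.
\end{theorem}

In terms of the wave functions, the surjectivity of $\mathcal F$ is the orthogonality relation
$$
\int_X\Psi(\lambda;q)\overline{\Psi(\tilde\lambda;q)}\,d^2q=(2\pi)^{2N}|C(\lambda)|^2\sum_{w\in W}\delta_{m,w\tilde m}\,\delta(u-w\tilde u).
$$

\begin{proof}
By Theorem \ref{t2} and \eqref{conj}, $\mathcal F$ is an isometry. It carries multiplication by $p_r$ and $\bar p_r$ into $H_r$ and $H_r'$.
The map $(p_1,\ldots,p_N)$ identifies $X$ with an open subset of $\CC^N$ of full measure. So only surjectivity needs a proof.

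The transpose of $\mathcal F$ is the wave packet map
$$
\mathcal J\varphi=\frac1{(2\pi)^N|W|}\int_\Lambda\varphi(\lambda)\Psi(\lambda;q)\,d\lambda.
$$
It is a contraction into $L^2(X)$ from the space of $W$-invariant functions with the norm
$\|\varphi\|_*^2=|W|^{-1}\int|\varphi C|^2d\lambda$. We shall prove that $\|\mathcal J\varphi\|\ge\|\varphi\|_*$, which gives the surjectivity of $\mathcal F$.

\emph{A local Green formula.} In the case $A$ add $p_{N+1}=1/p_N$ and $H_{N+1}=H_N^{-1}$ to our lists.
Let $\chi$ be a smooth compactly supported function of all the $p_r$. As a function of $q$ it has compact support modulo $2\pi\ii\Z^N$.
With $\chi_r,\chi_{rs}$ denoting its holomorphic derivatives in the $p_r$,
\begin{equation}\label{comm}
[L,\chi]=\sum_r\chi_r\,[L,p_r]+\sum_{r,s}\chi_{rs}\la\nabla p_r,\nabla p_s\ra.
\end{equation}
We claim that for almost all $\lambda,\tilde\lambda\in\Lambda$
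\begin{equation}\label{green}
\int_X\Big(L\big(\chi\Psi(\lambda)\big)\,\Psi(\tilde\lambda)-\chi\Psi(\lambda)\,L\Psi(\tilde\lambda)\Big)d^2q=0.
\end{equation}
By \eqref{bisp}, $[L,p_r]\Psi(\lambda)$ is a finite combination of shifts of $\Psi$ in $\lambda$, with rational coefficients.
The function $\omega^2$ is locally integrable. So by Lemma \ref{l2} the integral converges absolutely. After multiplication by a polynomial it
is holomorphic in the couplings on the connected set \eqref{strip}.

It is therefore enough to prove \eqref{green} on the open subset where one can take $\kappa=0$. The integrand is invariant under
$W\ltimes2\pi\ii\Z^N$, so we may integrate over $\CC^N/2\pi\ii\Z^N$. There it is the divergence of a compactly supported vector field of size
$O(d^{\,2\sigma-1})$. Insert a cutoff which vanishes for $d\le\varepsilon$ and equals one for $d\ge2\varepsilon$. Its gradient is $O(\varepsilon^{-1})$ on a set of
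volume $O(\varepsilon^2)$. The cut-off integral is thus $O(\varepsilon^{2\sigma})$, which proves \eqref{green}.

\emph{Removing the cutoff at infinity.} Let $\mathcal G$ be the space of $W$-invariant functions which vanish for all but finitely many $m$,
are entire in $u$ and have Gaussian decay in every tube. Put $\Pi_0=\Pi\prod_{\alpha\in R_+}\la\alpha,z\ra^2$, with $\Pi$ taken for a
sufficiently wide tube. Functions in $\Pi_0\mathcal G$ have finite norm $\|\cdot\|_*$.

Let $p$ be one of the finitely many functions $p_r$ and $\la\nabla p_r,\nabla p_s\ra$. It is a polynomial in the $p_r$. So
$p\Psi(\lambda)=\sum_\nu a_\nu(z)\Psi(\lambda+(\nu|0))$, a finite sum with rational coefficients. Choose a nonzero $W$-invariant polynomial $\Pi_1(z)$ such
that all $\Pi_1(z)a_\nu(z)/\Pi_0(z+\nu)$ and $\Pi_1/\Pi_0$ are polynomials. For $\varphi\in\Pi_1\mathcal G$ the contours can be shifted without meeting poles, and
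$$
p\,\mathcal J\varphi=\mathcal J\tilde\varphi,\qquad\tilde\varphi(\lambda)=\sum_\nu(a_\nu\varphi)\big(\lambda-(\nu|0)\big)\in\Pi_0\mathcal G.
$$
Also $L\mathcal J\varphi=\mathcal J(\la z,z\ra\varphi)$. Hence for $\psi=\mathcal J\varphi$ the functions $\psi$, $L\psi$, $L'\psi$, $[L,p_r]\psi$ and
$\la\nabla p_r,\nabla p_s\ra\psi$ belong to $L^2(X)$.

Lemma \ref{l2} allows us to integrate \eqref{green} against such amplitudes. Using \eqref{conj}, we get for the scalar product of $L^2(X)$
$$
(\chi L\psi,\psi)-(\chi\psi,L'\psi)=-([L,\chi]\psi,\psi).
$$
Take $\chi=\chi^0(p_1/R,p_2/R,\ldots)$ with $\chi^0=1$ near the origin, and let $R\to\infty$. By \eqref{comm} the right-hand side tends to zero.
So $(L\psi,\psi)=(\psi,L'\psi)$, and $((L+L')\psi,\psi)$ is real.

\emph{Scattering.} Put $E=\la z,z\ra+\la z',z'\ra=\frac12(\la m,m\ra-\la u,u\ra)$. Multiplication by $e^{\ii tE}$ preserves $\Pi_1\mathcal G$.
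By the last step, the derivative of $\|\mathcal J(e^{\ii tE}\varphi)\|^2$ in $t$ vanishes for $\varphi\in\Pi_1\mathcal G$. This space is dense, so
$\|\mathcal J(e^{\ii tE}\varphi)\|=\|\mathcal J\varphi\|$ for all $\varphi$.

Let $\varphi$ be smooth, with compact support in the set where all $\la\alpha,u\ra\neq0$. Such functions are dense too. Let
$\mathcal K\subset\mathcal C\cap\R^N$ be a compact convex set containing all $u\in\mathcal C$ which occur in the support. For $\Re q\in t\mathcal K$ we may replace
$\Psi$ by its leading terms, with an exponentially small error. Then $\mathcal J(e^{\ii tE}\varphi)$ becomes the free wave packet
$$
(2\pi)^{-N}\int_\Lambda\varphi(\lambda)C(\lambda)e^{\ii tE+(\lambda,q)}d\lambda.
$$
By the standard asymptotics of the free Schr\"odinger evolution, its squared norm over the region $\Re q\in t\mathcal K$ tends to
$\sum_m\int_{\mathcal K}|\varphi C|^2du=\|\varphi\|_*^2$ as $t\to+\infty$. Hence $\|\mathcal J\varphi\|\ge\|\varphi\|_*$.
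\end{proof}

\section{Exact range of the Ruijsenaars coupling}

The Hamiltonians $H$ and $H'$ are formally adjoint for all $g=g'>0$, so one could expect unitarity on this whole half-line. This is false.

\begin{theorem}\label{t4}
Consider the case $A$ with $N\ge2$ and assume \eqref{U}. The transform $\mathcal F:L^2(X)\to\mathcal H$ is unitary if
$$
\re\bg=\tfrac12\qquad\text{or}\qquad g=g'\in[0,1]\cup(\Z+\tfrac12).
$$
For all other real $g=g'$ it is not even isometric.
\end{theorem}

\begin{proof}
Theorem \ref{t3} covers $\re\bg=\frac12$ and $0<g=g'<1$. For $\bg=0$ we have the symmetrized Fourier transform.
The substitution $\bg\to1-\bg$ multiplies $\Psi$ and $C$ by the same $W$-invariant factor, which does not affect the question.
This settles $\bg=1$ and reduces $g<0$ to $g>1$. For $g=g'\in\Z+\frac12$ the substitution $g'\to1-g'$ has the same property, because
$\Gamma(x+g)/\Gamma(x+1-g)$ is then an even function of $x$. It leads to $\re\bg=\frac12$.

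Let $g=g'\ge2$ be an integer. The factor of $C$ attached to the root $e_1-e_2$ is $(-1)^g/((z_{12})_g(z_{12}')_g)$, where $z_{12}=z_1-z_2$
and $(x)_g$ is the Pochhammer symbol. Take $z_{12}=1+\varepsilon$ and $z_{12}'=-1+\varepsilon$, which is possible on $\Lambda$ with $\varepsilon\in\ii\R$.
If $s$ is the transposition $(12)$, then $C(s\lambda)/C(\lambda)\to-1$ as $\varepsilon\to0$. Also $\Phi_{e_1-e_2}(z)=g(g-1)/(1-z_{12})$. So the terms
$w=1$ and $w=s$ of $\Psi/C$ each contribute $-g(g-1)/\varepsilon$ to the coefficient of $e^{(\lambda,q)-q_1+q_2}$. At generic points the other terms
have different exponents. Thus $\hat f/C$ has a pole on $\Lambda$ for a suitable $f$, and $\hat f\notin\mathcal H$.

Finally, let $g=g'>1$ and $2g\notin\Z$. Then $\Psi$ and $\rho$ are holomorphic in a tube around $\Lambda$. Suppose that $\mathcal F$ is isometric,
so that \eqref{inv} holds. Take $\eta_1=\eta_2>\eta_3>\dots>\eta_N$. The function $\Psi^\eta$ is a sum over $S_2\backslash S_N$. Each summand is a product
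of a two-particle wave function, plane waves and the remaining factors of $C$. By $W$-invariance the sum is holomorphic near $\Lambda$.
Translating $f_1,f_2$ by $t\eta$ as at the end of the proof of Theorem \ref{t2}, we get \eqref{inv} for $N=2$.
It suffices now to disprove \eqref{sym} for $N=2$.

The difference of the two sides of \eqref{sym} is given by the residues of $G$ at the points \eqref{bad}. These are
$\bg+\lambda_1-\lambda_2=(i|j)$ and their images under $\lambda\to-\lambda-\mathbf e$. Here $i,j\ge1$, and $i+j=n\ge2$ is the integer part of $2g$.
All these poles are distinct and simple. Write
$$
\Phi(z;q)=e^{(z_1+z_2)(q_1+q_2)/2}\phi(z_{12};q_1-q_2),
$$
and take $f_l=a(q_1+q_2)b_l(q_1-q_2)$ with small supports. The functionals
$$
I_{ij}(b)=\int b(x)\,\phi(i-g;x)\,\phi(j-g;\bar x)\,d^2x
$$
are linearly independent, since their kernels are analytic and have different leading exponents. By \eqref{Psi}, the residue at $(i|j)$ is a nonzero
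multiple of $I_{i+1,j}(b_1)I_{ij}(b_2)$ times the centre of mass factors. At the image point $b_1$ and $b_2$ are interchanged.

Choose $b_1$ and $b_2$ so that, among the functionals with $i+j\in\{n,n+1\}$, only $I_{2,n-1}(b_1)$ and $I_{1,n-1}(b_2)$ are nonzero.
Exactly one residue remains. By Fourier inversion its integral over $\lambda_2$ is a nonzero multiple of $\int a(x)^2e^{x/2}d^2x$.
This does not vanish for a suitable $a$, so \eqref{sym} fails.
\end{proof}

\section{Van Diejen models with more external couplings}

In the real case Wilson functions arise by composing two Jacobi transforms \cite{G}, and the $6j$-symbols of the Lorentz group
arise in a similar way \cite{I}. We apply this idea to $N$ particles. In this section $\Psi,\mathcal F,\mathcal H,\mathcal D$ and $B_j$ refer to the
case $BC$ with the couplings $\bg,\bb_1,\bb_2$.

Put $\mathsf d=\frac12\operatorname{ad}L$. Since $[T_j^{\pm1},\la z,z\ra]=(1\pm2z_j)T_j^{\pm1}$, the equations \eqref{bisp} give by induction
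$$
\sum_{j,\pm}B_j(\pm z)\big(\tfrac12\pm z_j\big)^kT_j^{\pm1}\Psi=\mathsf d^k(p_1)\Psi,\qquad k\ge1.
$$
With $Q(x)=\prod_{l=3}^n(x+\beta_l-\frac12)$ we therefore have
\begin{equation}\label{Hn}
\begin{gathered}
H^{(n)}\Psi=\big(Q(\mathsf d)(p_1)-P(z)\big)\Psi,\\
P(z)=\sum_{j,\pm}B_j(\pm z)\big(Q(\tfrac12\pm z_j)-Q(0)\big).
\end{gathered}
\end{equation}
The denominators $1\pm2z_j$ cancel in each term of $P$. The remaining poles are simple and lie on reflection hyperplanes, so $W$-invariance removes them.
Thus $P$ is an invariant polynomial. For $n=4$ its behaviour at infinity gives $P=\frac12\la z,z\ra+\mathrm{const}$.

\begin{theorem}\label{t5}
Let $\bg,\bb_1,\bb_2$ satisfy \eqref{strip} and \eqref{U}, and let $\re\bb_3=\re\bb_4=\frac12$. Denote by $\tilde{\mathcal H}$ the Hilbert space
of functions of $\tilde\lambda=(\tilde z|\tilde z')$ attached to the couplings $\bg$ and
$$
\tilde\bb_{1,2}=\tfrac12\big(1+\bb_3-\bb_4\pm(\bb_1-\bb_2)\big).
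$$
There are a unitary operator $\mathcal U:\mathcal H\to\tilde{\mathcal H}$ and constants $c,c'$ such that on $\mathcal D$
$$
\mathcal U\,(H^{(4)}-c)=\la\tilde z,\tilde z\ra\,\mathcal U,\qquad
\mathcal U\,(H^{(4)\prime}-c')=\la\tilde z',\tilde z'\ra\,\mathcal U.
$$
In particular, $H^{(4)}-c$ has a normal extension whose adjoint extends $H^{(4)\prime}-c'$.
\end{theorem}

\begin{proof}
Write $\partial_j=\partial_{q_j}$ and $\dot y_j=\partial_jy_j$. Then $\dot y_j^2=y_j(y_j+1)$ and $\partial_j\dot y_j=y_j+\frac12$.
Formula \eqref{Hn} becomes $H^{(4)}\Psi=\mathcal W\Psi$, where
$$
\mathcal W=\sum_j\big(y_j\partial_j^2+(\beta_3+\beta_4)\dot y_j\partial_j+\beta_3\beta_4y_j\big)
+\tfrac12\Big(V+\sum_j\dot y_j\partial_jV\Big)+\mathrm{const}.
$$
Put $v(x,y)=(x+y+2xy)/(x-y)^2$. Then
$$
V=g(g-1)\sum_{j<k}v(y_j,y_k)+\sum_j\Big(\frac{g_0(g_0-1)}{4y_j}-\frac{g_1(g_1-1)}{4(1+y_j)}\Big).
$$
One checks directly that
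$$
\tfrac12\big(1+x(x+1)\partial_x+y(y+1)\partial_y\big)v=-\tfrac12(x+y)v=-v(x^{-1},y^{-1})-\tfrac12.
$$
So, up to a constant, the term of $\mathcal W$ containing $V$ equals
$$
-g(g-1)\sum_{j<k}v(y_j^{-1},y_k^{-1})+\sum_j\frac{g_1(g_1-1)}{4(1+y_j^{-1})}.
$$
Introduce $\tilde q_j$ by $\sinh\frac{\tilde q_j}2=1/\sinh\frac{q_j}2$ and $\cosh\frac{\tilde q_j}2=\coth\frac{q_j}2$. Then $\tilde y_j=1/y_j$ and
$\partial_{\tilde q_j}^2=y_j\partial_j^2+\frac12\dot y_j\partial_j$. For $\ba=\frac14-\frac12(\bb_3+\bb_4)$ we find
$$
y^{-a}\big(y\partial^2+(\beta_3+\beta_4)\dot y\partial+\beta_3\beta_4y\big)y^a
=\partial_{\tilde q}^2-\frac{(\beta_3-\beta_4)^2-\frac14}{4\tilde y}+\mathrm{const}.
$$
Hence $\prod_jy_j^{-a}\,\mathcal W\,\prod_jy_j^a=\tilde L+c$. Here $\tilde L$ is the Calogero--Sutherland operator in $\tilde q$ with the couplings
$g$, $\tilde g_0=\beta_3-\beta_4+\frac12$ and $\tilde g_1=g_1$. They correspond to $\tilde\bb_{1,2}$ and satisfy \eqref{strip} and \eqref{U}.

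Let $\tilde\Psi$ be the wave function for these couplings, and put
$$
\Xi(\tilde\lambda;q)=\prod_j\big(\sinh\tfrac{q_j}2\big)^{2a}\big(\sinh\tfrac{\bar q_j}2\big)^{2a'}\,\tilde\Psi(\tilde\lambda;\tilde q).
$$
This kernel is smooth on $\mathcal C$ by Theorem \ref{t1}. The shift $q_j\to q_j+2\pi\ii$ acts as $\tilde q_j\to-\tilde q_j$. It multiplies $\Xi$ by
$(-1)^{2a-2a'+\tilde g_0-\tilde g_0'}=(-1)^{2\mu}$, so $\Xi$ has the periodicity required on $X$. Since $\re\ba=-\frac14$, the squared modulus of the
prefactor is $\prod_j|y_j|^{-1}$, which is the Jacobian $d^2\tilde q/d^2q$. By Theorem \ref{t3} the map
$\tilde{\mathcal F}f=(2\pi)^{-N}\int_Xf\,\Xi\,d^2q$ is therefore unitary from $L^2(X)$ onto $\tilde{\mathcal H}$.

For $f\in C_c^\infty(X)$ we have $H^{(4)}\mathcal Ff=\mathcal F\mathcal W^tf$ and
$\tilde{\mathcal F}\mathcal W^tf=(\la\tilde z,\tilde z\ra+c)\tilde{\mathcal F}f$. The same holds with primes. So $\mathcal U=\tilde{\mathcal F}\mathcal F^{-1}$ has the stated properties.
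\end{proof}

\section{Conclusions}

We have solved the complex rational Ruijsenaars model of \cite{SS} for every number of particles. Its wave functions are given by \eqref{Psi},
and Theorem \ref{t4} lists all formally Hermitian couplings for which they define a unitary transform. The same transform diagonalizes the
complex Calogero--Sutherland operators $L$ and $L'$. So the two-particle duality of \cite{BSS} holds for all $N$ at the level of Hilbert spaces.

For the van Diejen model with two external couplings, Theorem \ref{t3} extends the Plancherel theorem of \cite{MN} on the open square
$0<\beta_1,\beta_2<1$ to arbitrary rank and to non-real couplings. Theorem \ref{t5} adds two more couplings and gives a multivariable Wilson
transform over the complex field.

Several questions remain open. The polynomial $P$ in \eqref{Hn} is the eigenvalue of one of the Heckman--Opdam differential operators.
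So \eqref{Hn} turns the Hamiltonians with six and eight couplings into differential operators and shows that $\mathcal D$ is an invariant domain for them.
We have not determined their spectra. Theorem \ref{t4} concerns the functions \eqref{Psi} and does not exclude normal extensions of a different kind
for $g>1$. In the case $BC$ we have not treated the boundary of \eqref{strip} or the region beyond it, where a discrete eigenvalue appears for $N=1$
\cite{MN}. Finally, it would be useful to identify $\Psi$ with the Euler type integral proposed in \cite{N} and with multiple versions of the
Mellin--Barnes integrals of \cite{BSS}.

\end{document}
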